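\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dens}{\boldsymbol{d}}
\newcommand{\udens}{\overline{\boldsymbol{d}}}
\newcommand{\ldens}{\underline{\boldsymbol{d}}}
\newcommand{\mean}{\boldsymbol{M}}

\begin{document}

\title{The Positivity Set of a Recurrence Sequence:\\ An Elementary Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Bell and Gerhold proved that the positivity set of a real linear recurrence sequence has a density. We give a short proof that rests on geometric sums, the Weierstrass approximation theorem in one variable and an induction on the number of roots. It needs neither equidistribution nor measure theory. For a nonzero sequence with $s$ dominating roots, none of them positive, we show that the density is at least $1/(2s)$. This bound is attained for every $s$.
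\end{abstract}

\section{Introduction and Main Results}

By a \emph{recurrence sequence} we mean a real sequence $(f_n)_{n\geq 0}$ for which there are real constants $c_1,\dots,c_h$ with
\[
  f_{n+h} = c_1 f_{n+h-1} + \dots + c_h f_n, \qquad n\geq 0.
\]
The indices at which such a sequence vanishes form an eventually periodic set, by the Skolem-Mahler-Lech theorem~\cite{EPSW}. The example $f_n=\cos n$ shows that the \emph{positivity set} $\{n\in\N : f_n>0\}$ can be less regular. Bell and Gerhold found that it nevertheless has a density. Here $A\subseteq\N$ is said to have density $\dens(A)$ if
\[
  N^{-1}\sharp\{n\leq N : n\in A\} \to \dens(A), \qquad N\to\infty.
\]
The purpose of this note is to give a simpler proof of their result.

\begin{theorem}[{\cite[Theorem~1]{BG}}]\label{thm:exists}
  The positivity set of every recurrence sequence has a density.
\end{theorem}

All we need to know about recurrence sequences is their representation as power sums~\cite[section~1.1.6]{EPSW}: they are the real sequences that satisfy
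\begin{equation}\label{eq:power sum}
  f_n = \sum_{j=1}^m P_j(n)\gamma_j^n \qquad \text{for all large } n,
\end{equation}
with distinct nonzero \emph{roots} $\gamma_j\in\mathbb{C}$ and nonzero complex polynomials $P_j$. We call $(f_n)$ \emph{trivial} if it is eventually zero, which is the case $m=0$. (If $c_h\neq 0$, only the zero sequence is trivial.) A root is \emph{dominating} if no root has larger modulus.

The second result of Bell and Gerhold~\cite[Theorem~2]{BG} says that, in the absence of a positive dominating root, each sign occurs with positive density. We obtain it with the best possible bound in terms of the number of dominating roots.

\begin{theorem}\label{thm:bound}
  Suppose that a nontrivial recurrence sequence $(f_n)$ has $s$ dominating roots, none of which is a positive real number. Then each of the sets $\{n\in\N:f_n>0\}$ and $\{n\in\N:f_n<0\}$ has density at least $1/(2s)$. For every $s\geq 1$ there is such a sequence for which both densities equal $1/(2s)$.
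\end{theorem}

The proof of Theorem~\ref{thm:exists} in~\cite{BG} moves the problem to a torus. It constructs a special basis of the $\mathbb{Z}$-module generated by $1$ and the normalized arguments of the dominating roots, applies the Kronecker-Weyl theorem, and shows that a nonzero real analytic function of several variables vanishes only on a null set. Kelmendi~\cite{Ke} takes the same route in order to compute the density. Tori also underlie the related work on prime races over function fields~\cite{Ba,DM}.

Our proof, given in section~\ref{se:exists}, dispenses with all three steps. The main difficulty is to show that the dominant part of $f_n$ is rarely small. If it is small at two nearby indices, then one root can be eliminated, and a shorter power sum is small too. This permits an induction. The counting principle behind it, that a set of positive density contains many pairs with a fixed difference, is well known. Bell, Ghioca and Tucker~\cite[Lemma~2.1 and Proposition~3.1]{BGT} combine it with Noetherian induction to study the visits of an orbit to a closed set. Our Lemma~\ref{le:small} is an analogue of their argument, with small values in place of exact zeros. The passage from polynomial to continuous test functions in Lemma~\ref{le:mean} is classical; see Weyl~\cite{We} and, for the method of moments for almost periodic functions, Wintner~\cite{Wi}. The reduction to non-degenerate sequences is standard as well~\cite[Theorem~1.2]{EPSW}. Each of these steps is proved below.

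Theorem~\ref{thm:bound} is proved in section~\ref{se:bound} by comparing a first and a second moment. Beukers and Tijdeman~\cite[Theorem~1]{BT} use the same comparison to bound the lower limit of a power sum. Sections~\ref{se:values} and~\ref{se:zeros} contain short proofs of two further results of~\cite{BG}, on the values of the density and on the zero set.

\section{The Existence of the Density}\label{se:exists}

Notation: For $A\subseteq\N$, the characteristic function is $\chi_A$, and $\udens(A)$ and $\ldens(A)$ are the upper and lower limits of $N^{-1}\sharp\{n\leq N:n\in A\}$. The \emph{mean} of a sequence $(y_n)$, when it exists, is $\mean(y_n):=\lim_{N\to\infty}N^{-1}\sum_{n=1}^N y_n$.

Let $(f_n)$ be nontrivial. Write $\rho$ for the modulus of its dominating roots and $D$ for the largest degree of a polynomial attached to one of them in~\eqref{eq:power sum}. The real number $x_n:=n^{-D}\rho^{-n}f_n$ has the sign of $f_n$ for $n\geq 1$, and
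\begin{equation}\label{eq:normal}
  x_n = \sum_{j=1}^d a_j z_j^n + \mathrm{o}(1), \qquad d\geq 1,\quad a_j\neq 0,\quad |z_j|=1,\quad z_j \text{ distinct}.
\end{equation}
Here the roots are numbered so that $\gamma_1,\dots,\gamma_d$ are the dominating ones with $\deg P_j=D$, the number $a_j$ is the leading coefficient of $P_j$, and $z_j=\gamma_j/\rho$.

\begin{lemma}\label{le:mean}
  If $(x_n)$ is a real sequence of the form~\eqref{eq:normal} and $\varphi:\R\to\R$ is continuous, then $\mean(\varphi(x_n))$ exists.
\end{lemma}
\begin{proof}
  For $|z|=1$, summing a geometric progression gives
  \begin{equation}\label{eq:geom}
    \mean(z^n)=0 \quad\text{if } z\neq 1, \qquad \mean(z^n)=1 \quad\text{if } z=1.
  \end{equation}
  If $p$ is a polynomial, then $p(x_n)$ is a linear combination of such sequences $z^n$ plus $\mathrm{o}(1)$, so it has a mean. Now let $\eta>0$. Since $(x_n)$ is bounded, the Weierstrass approximation theorem provides a polynomial $p$ with $|\varphi(x_n)-p(x_n)|\leq\eta$ for all $n$. Hence the upper and lower limits of the averages of $\varphi(x_n)$ differ by at most $2\eta$, and $\eta$ is arbitrary.
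\end{proof}

We would like to take for $\varphi$ the characteristic function of $]0,\infty[$. The next lemma takes care of its jump at zero. We allow complex sequences for the sake of the induction.

\begin{lemma}\label{le:small}
  Let $(x_n)$ be a complex sequence of the form~\eqref{eq:normal}, where no quotient $z_i/z_j$ with $i\neq j$ is a root of unity. Then the sets $S_\varepsilon:=\{n\in\N:|x_n|<\varepsilon\}$ satisfy $\udens(S_\varepsilon)\to 0$ as $\varepsilon\to 0$.
\end{lemma}
\begin{proof}
  We use induction on $d$. If $d=1$, then $S_\varepsilon$ is finite for $\varepsilon<|a_1|$. Let $d\geq 2$. For every $k\geq 1$ the induction hypothesis applies to
  \[
    y_n^{(k)} := x_{n+k}-z_d^k x_n = \sum_{j=1}^{d-1} a_j\bigl(z_j^k-z_d^k\bigr)z_j^n+\mathrm{o}(1),
  \]
  because $z_j^k\neq z_d^k$ for $j<d$. If $n$ and $n+k$ both lie in $S_\varepsilon$, then $|y_n^{(k)}|<2\varepsilon$.

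  Fix $K\geq 1$. Those $n\in S_\varepsilon$ for which none of $n+1,\dots,n+K$ lies in $S_\varepsilon$ are more than $K$ apart from each other. Therefore
  \[
    \udens(S_\varepsilon) \leq \frac1K+\sum_{k=1}^K \udens\bigl(\{n\in\N:|y_n^{(k)}|<2\varepsilon\}\bigr).
  \]
  Each of the $K$ summands tends to zero with $\varepsilon$. Thus $\limsup_{\varepsilon\to 0}\udens(S_\varepsilon)\leq 1/K$ for every $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exists}]
  The claim is clear for trivial sequences. Suppose next that $(f_n)$ is nontrivial and \emph{non-degenerate}, which means that no quotient of two distinct roots is a root of unity. Both lemmas then apply to $x_n=n^{-D}\rho^{-n}f_n$. Put $A:=\{n\in\N:x_n>0\}$ and $\varphi_\varepsilon(t):=\min(1,\max(0,t/\varepsilon))$ for $\varepsilon>0$. We have
  \[
    \varphi_\varepsilon(x_n)\leq\chi_A(n)\leq\varphi_\varepsilon(x_n)+\chi_{S_\varepsilon}(n).
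  \]
  Since $\varphi_\varepsilon(x_n)$ has a mean by Lemma~\ref{le:mean}, averaging gives $\udens(A)-\ldens(A)\leq\udens(S_\varepsilon)$. By Lemma~\ref{le:small} the right hand side tends to zero with $\varepsilon$, so $\dens(A)$ exists.

  In general, let $q\geq 1$ be a common multiple of the orders of those quotients $\gamma_i/\gamma_j$ that are roots of unity. For $0\leq k<q$ and large $n$,
  \[
    f_{qn+k}=\sum_{j=1}^m \gamma_j^k P_j(qn+k)\,(\gamma_j^q)^n.
  \]
  If $\gamma_i^q/\gamma_j^q$ is a root of unity, then so is $\gamma_i/\gamma_j$, whence $\gamma_i^q=\gamma_j^q$. Collecting terms with equal $\gamma_j^q$, we see that each of the $q$ sequences $(f_{qn+k})_{n\geq 0}$ is trivial or non-degenerate. Their positivity sets therefore have densities, and the average of these is the density of the positivity set of $(f_n)$.
\end{proof}

\section{Sequences without a Positive Dominating Root}\label{se:bound}

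No splitting into subsequences is needed in this section, and roots of unity require no separate treatment.

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
  Normalize $(f_n)$ as in~\eqref{eq:normal}, and put $A:=\{n\in\N:x_n>0\}$. We have $d\leq s$, and no $z_j$ equals $1$. As $x_n$ is real and the $z_j$ are distinct, \eqref{eq:geom} yields
  \[
    \mean(x_n)=0 \qquad\text{and}\qquad \mean(x_n^2)=\mean(x_n\overline{x_n})=\sum_{j=1}^d|a_j|^2.
  \]
  Let $B>\sum_j|a_j|$. For large $n$ we have $|x_n|\leq B$, and hence
  \[
    x_n(x_n+B)\leq 2B^2\chi_A(n).
  \]
  By Theorem~\ref{thm:exists} we may take means on both sides, which gives $\sum_j|a_j|^2\leq 2B^2\dens(A)$. Letting $B$ decrease to $\sum_j|a_j|$ and applying the Cauchy-Schwarz inequality, we find
  \[
    \dens(A)\geq\frac{\sum_j|a_j|^2}{2\bigl(\sum_j|a_j|\bigr)^2}\geq\frac1{2d}\geq\frac1{2s}.
  \]
  For the negative terms, replace $f_n$ by $-f_n$.

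  Finally, the sequence $f_n:=s^{-1}\sum_{\zeta^s=-1}\zeta^n$ has $s$ dominating roots, none of them positive. It equals $(-1)^{n/s}$ if $s$ divides $n$ and vanishes otherwise. So each sign occurs with density $1/(2s)$.
\end{proof}

\section{The Values Taken by the Density}\label{se:values}

Constant sequences give the densities $0$ and $1$. Bell and Gerhold realize all other values by sequences without a positive dominating root, using Fourier series and a continuity argument. An explicit construction results from multiplying their example of a shifted sine wave by a periodic sequence of mean zero. In this section only, we use equidistribution on the circle~\cite{We}: if $\theta$ is irrational, $\beta$ is real and $I$ is an arc of $\R/\mathbb{Z}$, then the density of $\{n\in\N:n\theta+\beta \bmod 1\in I\}$ is the length of $I$.

\begin{theorem}[{\cite[section~4]{BG}}]
  Every $\kappa\in\,]0,1[$ is the density of the positivity set of a recurrence sequence that has no positive root.
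\end{theorem}
\begin{proof}
  Choose an integer $q\geq 2$ with $1/q\leq\kappa\leq 1-1/q$, and then $\alpha\in[0,1]$ with $\kappa=\alpha/q+(1-\alpha)(1-1/q)$. Put
  \[
    f_n:=\bigl(\cos(2\pi n\sqrt2)-\cos(\pi\alpha)\bigr)\sum_{j=1}^{q-1}\mathrm{e}^{2\pi\mathrm{i}jn/q}.
  \]
  Every root has the form $\mathrm{e}^{2\pi\mathrm{i}(j/q+l\sqrt2)}$ with $0<j<q$ and $l\in\{-1,0,1\}$, so none is positive. Within each residue class modulo $q$, the first factor is positive with relative density $\alpha$ and negative with relative density $1-\alpha$. The second factor is $q-1$ on the multiples of $q$ and $-1$ elsewhere. Hence the positivity set has density $\kappa$.
\end{proof}

\section{The Density of the Zero Set}\label{se:zeros}

We have made no use of the Skolem-Mahler-Lech theorem. The weak form of it obtained in~\cite[section~5]{BG} follows at once from section~\ref{se:exists}.

\begin{proposition}
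  For every recurrence sequence $(f_n)$, the set $\{n\in\N:f_n=0\}$ has a rational density.
\end{proposition}
\begin{proof}
  The zeros $n\geq 1$ of a nontrivial non-degenerate sequence lie in every $S_\varepsilon$, so they have density zero by Lemma~\ref{le:small}. With $q$ as in the proof of Theorem~\ref{thm:exists}, the density in question is therefore $r/q$, where $r$ counts the trivial sequences among $(f_{qn+k})_{n\geq 0}$, $0\leq k<q$.
\end{proof}

\section{Conclusion}

To prove that the density exists, the only multiplicative relations among the roots that one has to remove are those of the form $\gamma_i^k=\gamma_j^k$. Other relations may influence the value of the density, but \eqref{eq:geom} accounts for them without our having to find them. The longer argument of~\cite{BG} retains one advantage: it expresses the density through volumes of subsets of a torus. For rational sequences, Kelmendi~\cite{Ke} uses this description to approximate the density and to decide whether it equals zero or one.

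\end{document}
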